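\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}

\title{A necessary and sufficient condition for the stability of positive
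standing waves of nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a general class of Schr\"odinger systems with power-type nonlinearities,
we prove that a positive standing wave is orbitally stable if and only if it is
a strict local minimizer of the energy at fixed charges, modulo symmetries.
Nothing is assumed about the Morse index, the kernel of the linearized operator,
the symmetry of the profile or the set of nearby minimizers, and the energy may
be only twice differentiable. For the three-wave system of Raman amplification
we also show, for every $L^2$-subcritical power, that the semi-trivial standing
wave is unstable at the bifurcation point, and that the waves bifurcating from
it are unstable.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

This paper is concerned with the system
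\begin{equation}\label{nls}
i\partial_tu_j=-d_j\Delta u_j+\kappa_ju_j-F_j(u),\qquad j=1,\dots,m,
\end{equation}
on $\R\times\R^N$. Here $d_j>0$, $\kappa_j\in\R$, and
$F_j=2\partial F/\partial\overline{u_j}$ for a real function $F$ on $\C^m$.
The example that guides us is the model of Raman amplification in a plasma
\begin{equation}\label{raman}
\left\{\begin{array}{l}
i\partial_tu_1=-\Delta u_1-|u_1|^{p-1}u_1-\gamma u_3\overline{u_2}\\
i\partial_tu_2=-\Delta u_2-|u_2|^{p-1}u_2-\gamma u_3\overline{u_1}\\
i\partial_tu_3=-\Delta u_3-|u_3|^{p-1}u_3-\gamma u_1u_2
\end{array}\right.
\end{equation}
with $\gamma>0$. For $\omega>0$, let $\varphi\in H^1(\R^N)$ be the positive
radial solution of $-\Delta\varphi+2\omega\varphi=\varphi^p$, and put
\begin{equation}\label{gstar}
\gamma^*=\inf_{f\in H^1\setminus\{0\}}
\frac{\|\nabla f\|_{L^2}^2+\omega\|f\|_{L^2}^2}{\int\varphi|f|^2\,dx}.
\end{equation}
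M.~Colin, T.~Colin and Ohta obtained the following result.

\vspace{2mm}\noindent
{\bf Theorem 0.} (\cite{CCO1,CCO2})
\textit{For $N\le3$ and $1<p<1+4/N$, the solution $(0,0,e^{2i\omega t}\varphi)$
of \eqref{raman} is stable when $\gamma<\gamma^*$ and unstable when
$\gamma>\gamma^*$.}
\vspace{2mm}

Colin and Ohta \cite{CO} asked what happens at and near $\gamma^*$. They answered
this for a two-component variant with $p=2$, whose bifurcating waves are
explicit, and left general $p$ open. At the bifurcation point their answer
depends on a coefficient that does not appear in the linearized operator.
Behind this lies a general question: what decides stability when the
linearization does not?

The energy method gives a sufficient condition, namely that the wave be a strict
local minimizer of the energy at fixed charges. Grillakis, Shatah and Strauss
\cite{GSS1,GSS2} proved converse statements under nondegeneracy assumptions.
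Degenerate cases were treated by Comech and Pelinovsky \cite{CP}, Ohta \cite{oht}
and Maeda \cite{mae}, and for particular systems in \cite{CO,KO}. In these works
there is a single degenerate direction, and the proof uses the leading term of
the energy along it.

With several degenerate directions one meets Lyapunov's problem of inverting the
Lagrange--Dirichlet theorem for mechanical systems with analytic potential
(see the survey \cite{pal}). The instability of an equilibrium that is not a
local minimum was announced by Palamodov, and proofs are given in the preprints
of Burgos \cite{bur} and Yuan \cite{yuan}. For non-strict minima, partial results
are in \cite{BMP,BP}. These finite-dimensional theorems do not apply to
\eqref{nls}. The degenerate modes are coupled to infinitely many oscillating
ones, and the energy is in general not analytic, or even $C^3$, on the energy
space.

We show that for positive waves the sufficient condition is also necessary.
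We also settle the stability questions at the bifurcation point of
\eqref{raman} for all $p$ in Theorem 0.

\subsection{Notation and Definitions}

We take $F$ to be a finite sum
$$F(u)=\sum_\alpha c_\alpha\,\Re\prod_{j=1}^m
|u_j|^{p_{\alpha j}}\Big(\frac{u_j}{|u_j|}\Big)^{k_{\alpha j}},\qquad
c_\alpha\in\R,\quad p_\alpha\in[0,\infty[^m,\quad k_\alpha\in\Z^m,$$
subject to the following conditions.
\begin{itemize}
\item[(F1)] Each degree $\sum_jp_{\alpha j}$ lies in $]2,2N/(N-2)_+[$. Each factor
is either a monomial in $u_j,\overline{u_j}$ (possibly $1$) or has $p_{\alpha j}>2$.
\item[(F2)] $c_\alpha>0$ whenever $k_\alpha\ne0$.
\end{itemize}
Thus the terms that depend only on the moduli may have either sign.

Let $X=H^1(\R^N,\C^m)$, with norm $\|\cdot\|$ and subspace $X_\R$ of real
functions. We write $(u,v)=\Re\int u\cdot\overline v\,dx$, also for the duality
between $X^*$ and $X$. Vectors of $\R^m$ act on $\C^m$ as diagonal matrices. Put
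$$\g=\{\vartheta\in\R^m:k_\alpha\cdot\vartheta=0\text{ for all }\alpha\}.$$
The energy and the charges are
$$E(u)=\frac12\sum_j\big(d_j\|\nabla u_j\|_{L^2}^2+\kappa_j\|u_j\|_{L^2}^2\big)
-\int F(u)\,dx,\qquad Q_\vartheta(u)=\frac12(\vartheta u,u),$$
where $\vartheta\in\g$. The functional $E$ is $C^2$, and $E''$ is uniformly
continuous on bounded sets. System \eqref{nls} reads $i\partial_tu=E'(u)$. It is
locally well-posed in $X$, solutions persist while they are bounded, and $E$ and
$Q_\vartheta$ are conserved \cite[Chapter 4]{caz}.

A \emph{standing wave} is a solution $e^{i\omega t}\phi$ with $\omega\in\g$ and
$\phi\in X$, so that $E'(\phi)+\omega\phi=0$. It is \emph{positive} if $\phi_j>0$
for all $j$. We set
\begin{align*}
\cO&=\{e^{i\vartheta}\phi(\cdot-x_0):\vartheta\in\g,\ x_0\in\R^N\},\\
\Sigma&=\{u\in X:Q_\vartheta(u)=Q_\vartheta(\phi)\text{ for all }\vartheta\in\g\}.
\end{align*}

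\begin{definition}
The wave $e^{i\omega t}\phi$ is \emph{stable} if for each $\eps>0$ every solution
starting close enough to $\phi$ in $X$ is global forward in time and satisfies
$\dist(u(t),\cO)<\eps$ for $t\ge0$. If not, it is \emph{unstable}.
The profile $\phi$ is a \emph{strict local minimizer} if $E(u)>E(\phi)$ for all
$u\in\Sigma\setminus\cO$ in a neighborhood of $\phi$.
\end{definition}

The last condition ensures that each component decays at its own linear rate.
\begin{itemize}
\item[(F3)] $\kappa_j+\omega_j=d_j\nu_j^2$ with $\nu_j>0$, and
$p_\alpha\cdot\nu>2\nu_j$ whenever $p_{\alpha j}>0$.
\end{itemize}

\subsection{Main Results}

\begin{theorem}\label{thm1}
Let $N,m\ge1$, and let $e^{i\omega t}\phi$ be a positive standing wave of
\eqref{nls}. Assume {\rm(F1)--(F3)}. Then $e^{i\omega t}\phi$ is stable if and
only if $\phi$ is a strict local minimizer.
\end{theorem}

\begin{remark}
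The inequality in (F3) is automatic when $p_{\alpha j}\ge2$, and also when all
$\nu_j$ are equal. For \eqref{raman} it follows from $\nu_3^2=\nu_1^2+\nu_2^2$.
So Theorem \ref{thm1} covers all positive waves with positive frequencies, radial
or not, of \eqref{raman}, of the system in \cite{CO} (after rescaling its second
component), of cubic systems with any symmetric coupling matrix in dimensions
$N\le3$, and of scalar equations with any finite sum of energy-subcritical powers.
It says nothing about sign-changing or semi-trivial profiles, or about zero
frequency, for which see \cite{FH}.
\end{remark}

\begin{remark}
Non-strict minimizers do occur, for instance for the $L^2$-critical scalar
equation, and for $F=|u_1^2+u_2^2|^2$ with $N=1$. In Theorem \ref{thm1} the set
of minimizers need not come from a symmetry and need not be smooth.
\end{remark}

\begin{remark}
The fold $\kappa^2=2\gamma(1-\gamma)$ is left aside in \cite[Remark 2]{CO}.
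There $\kappa s^3+t^3+\frac32\gamma s^2t$ is strictly monotone on circles
$s^2+t^2=\mathrm{const}$ in the quadrant $s,t>0$, since its angular derivative is
$\pm\frac32\gamma s(s-\kappa t/\gamma)^2$. Hence the wave at the fold is not a
local minimizer, and it is unstable by Theorem \ref{thm1}.
\end{remark}

For \eqref{raman} we obtain the following two results.

\begin{theorem}\label{thm2}
Let $N\le3$, $1<p<1+4/N$ and $\gamma=\gamma^*$. Then the solution
$(0,0,e^{2i\omega t}\varphi)$ of \eqref{raman} is unstable.
\end{theorem}

\begin{theorem}\label{thm3}
Let $N\le3$ and $1<p<1+4/N$. Every positive standing wave
$(e^{i\omega t}f,e^{i\omega t}f,e^{2i\omega t}h)$ of \eqref{raman} with
$|\gamma-\gamma^*|+\|f\|_{H^1}+\|h-\varphi\|_{H^1}$ small enough is unstable.
\end{theorem}

The plan is as follows. Section \ref{s2} shows that the energy reduced to the
degenerate directions is analytic, although $E$ need not be. Section \ref{s3}
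derives Theorem \ref{thm1} from three propositions and proves the first.
Section \ref{s4} constructs formal escaping motions by repeated minimization in a
field of generalized power series. They are used in Section \ref{s5} for profiles
that are not minimizers, and in Section \ref{s6} for non-strict minimizers.
Section \ref{s7} contains the proofs of Theorems \ref{thm2} and \ref{thm3}.

\section{Linearized Operators and the Reduced Energy}\label{s2}

Until the end of Section \ref{s6}, $\phi$ is as in Theorem \ref{thm1}. For a
positive function $q$ we write $q^{p_\alpha}=\prod_jq_j^{p_{\alpha j}}$. The
matrix $F''(q)$ does not couple real and imaginary parts. The $(j,l)$ entries of
its two blocks are linear combinations of the functions $q^{p_\alpha}/(q_jq_l)$
with $p_{\alpha j},p_{\alpha l}>0$. Define
$$(E''(\phi)+\omega)(a+ib)=L_Ra+iL_Ib,\qquad
T=\{a\in X_\R:(a,\vartheta\phi)=0\text{ for all }\vartheta\in\g\}.$$

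Let $\Gamma_\nu$ be the Green function of $-\Delta+\nu^2$, and let
$G_\nu=e^{-\nu\langle x\rangle}\langle x\rangle^{-(N-1)/2}$. For complex $\nu$
near a positive number we have $|\Gamma_\nu|\le C\Gamma_{\Re\nu}$, and therefore
\begin{equation}\label{green}
|\Gamma_\nu|*(e^{-\delta|x|}|G_\nu|)\le C_\delta|G_\nu|,\qquad\delta>0.
\end{equation}
Let $Y$ be the space of continuous $f:\R^N\to\C^m$ with
$|f_j|\le C_\eps e^{\eps|x|}\phi_j$ for all $j$ and all $\eps>0$.

\begin{lemma}\label{decay}
$(1)$ We have $C^{-1}G_{\nu_j}\le\phi_j\le CG_{\nu_j}$. Hence, for some $\delta>0$,
\begin{equation}\label{gain}
\phi^{p_\alpha}\le Ce^{-\delta|x|}\phi_j^2\quad\text{whenever }p_{\alpha j}>0.
\end{equation}
$(2)$ If $a\in X_\R$, and $L_Ra\in Y$ or $L_Ia\in Y$, then $a\in Y$.
\end{lemma}

\begin{proof}
(1) By standard elliptic theory, $\phi$ is smooth and decays at some exponential
rate. If $\phi_l\le Ce^{-s\nu_l|x|}$ for all $l$, then (F3) gives
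$|F_j(\phi)|\le Ce^{-s(1+\delta)\nu_j|x|}$ with a fixed $\delta>0$. We insert this
in $d_j\phi_j=\Gamma_{\nu_j}*F_j(\phi)$ and iterate. After finitely many steps
\eqref{green} gives the upper bound. By (F2), the negative terms of $F_j(\phi)$
have $k_\alpha=0$, hence $p_{\alpha j}\ge2$. So $\phi_j$ is a supersolution of
$-\Delta+\nu_j^2+Ce^{-\delta|x|}$ for some $\delta>0$. For large $|x|$ the function
$\Gamma_{\nu_j}(1+e^{-\delta|x|/2})$ is a subsolution, and comparison gives the
lower bound.

(2) The function $a$ is continuous and bounded. By \eqref{gain}, the $(j,l)$
entry of the potential is at most $Ce^{-\delta|x|}(\phi_j/\phi_l)^s$ for every
$s\in[0,1]$. Thus the bounds $|a_l|\le C\phi_l^s$ improve by a fixed amount in $s$
at each convolution with the Green function, until any given $s<1$ is reached.
\end{proof}

\begin{lemma}\label{modes}
$(1)$ $\ker L_I=\g\phi$, and $L_I$ is coercive on $T$.

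\noindent $(2)$ There are $\psi_l,\psi_l^*\in T$ and $\lambda_l\ge0$,
$1\le l\le n$, such that
$$L_I\psi_l^*=\psi_l,\qquad L_R\psi_l+\lambda_l^2\psi_l^*\in\g\phi,\qquad
(\psi_j,\psi_l^*)=\delta_{jl},$$
and $L_R$ is coercive on $\{a\in T:(a,\psi_l^*)=0\text{ for all }l\}$. The
$\psi_l$ with $\lambda_l=0$ span $\{a\in T:L_Ra\in\g\phi\}$, which contains the
partial derivatives of $\phi$.
\end{lemma}

\begin{proof}
Both forms are compact perturbations of a coercive form, so they are coercive on
any closed subspace on which they are positive. Part (1) follows from (F2) and
$$(L_I(h\phi),h\phi)=\sum_jd_j\int\phi_j^2|\nabla h_j|^2\,dx
+\sum_\alpha c_\alpha\int\phi^{p_\alpha}(k_\alpha\cdot h)^2\,dx.$$
Hence $(L_I^{-1}a,a')$ is a continuous inner product on $T$, and $L_R+CL_I^{-1}$
is coercive on $T$ for large $C$. Minimize $(L_Ra,a)/(L_I^{-1}a,a)$ on successive
orthogonal complements for this inner product, as long as $L_R$ is not coercive
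there. Each infimum $-\lambda_l^2\le0$ is attained, because
$L_R+\lambda_l^2L_I^{-1}$ is nonnegative and not coercive on that subspace. The
process stops after finitely many steps and gives (2).
\end{proof}

Coercivity under finitely many orthogonality conditions survives small
perturbations of the operator and of the conditions. We use this without comment,
together with the following three facts.

First, each $u$ near $e^{i\g}\phi$ can be written as $u=e^{i\theta}v$ with
$\theta\in\g$, $v$ near $\phi$ and $\Im v\in T$. We call such a $v$
\emph{normalized}. Along a solution, $\theta$ is $C^1$ and
\begin{equation}\label{veq}
i\partial_tv=E'(v)+\dot\theta v.
\end{equation}
Second, if $u$ is near $\phi$ and its charges differ from those of $\phi$ by
$O(\eps)$, then $e^\vartheta u\in\Sigma$ for some $\vartheta=O(\eps)$ in $\g$. We
call this \emph{adjusting the charges}. Both facts follow from the implicit
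function theorem.

Third, put $\cN(z,w)=F'(z+w)-F'(z)-F''(z)w$, and let $\bar p$ be the largest
degree in $F$. There is $\sigma\in\,]0,1]$ such that, for $z\in\C^m$ in a bounded set,
\begin{equation}\label{quad}
|\cN_j(z,w)|\le C|z_j|^{\sigma-1}(|w|^2+|w|^{\bar p}).
\end{equation}
This is clear for $|w|\ge1$. For $|w|\le1$, each term of $F_j$ is a $C^2$ function
of the other variables times a function of $u_j$ that is a polynomial or is
homogeneous of degree greater than $1$. For the latter, distinguish the cases
$|w_j|\le|z_j|/2$ and $|w_j|>|z_j|/2$.

Suppose now that $L_R\ge0$ on $T$. Then all $\lambda_l$ vanish, and
$\psi_l,\psi_l^*\in Y$. Fix real $\chi_l\in C_c^\infty$ with
$(\psi_j,\chi_l)=\delta_{jl}$.

\begin{lemma}\label{red}
Let $L_R\ge0$ on $T$. For $\xi$ near $0\in\R^n$ there are a positive
$q(\xi)\in\Sigma$ and $\Omega(\xi)\in\g$, with $q(0)=\phi$, $\Omega(0)=\omega$ and
$\partial_lq(0)=\psi_l$, such that
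\begin{equation}\label{qeq}
E'(q)+\Omega q=\sum_l\partial_lU\,\chi_l,\qquad(q-\phi,\chi_l)=\xi_l,
\end{equation}
where $U(\xi)=E(q(\xi))-E(\phi)$. The maps $U$, $\Omega$, $q$ (into $X$) and
$\cH(\xi)=E''(q)+\Omega$ (into $\mathcal L(X,X^*)$) are real analytic, $q$ decays
exponentially, and $|\partial_lq_j|\le C\langle x\rangle q_j$. If $v\in\Sigma$ is
normalized, $\xi_l=(v-\phi,\chi_l)$ and $w=v-q(\xi)$, then
\begin{equation}\label{split}
E(v)-E(\phi)=U(\xi)+\tfrac12(\cH(\xi)w,w)+o(\|w\|^2)\ge U(\xi)+c\|w\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We factor out the decay rate, which varies with $\Omega$. Put
$d_j\tilde\nu_j^2=\kappa_j+\Omega_j$, and look for
$q_j=\phi_je^{(\nu_j-\tilde\nu_j)\langle x\rangle}h_j$ with $h_j$ near $1$ in the
space $C_b$ of bounded continuous functions. The equation
$E'(q)+\Omega q=\mu\cdot\chi$, with $\mu\in\R^n$, becomes
$$d_jq_j=\Gamma_{\tilde\nu_j}*\Big(\sum_\alpha c_\alpha p_{\alpha j}
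q^{p_\alpha}/q_j+(\mu\cdot\chi)_j\Big).$$
We write it as $h=\mathcal T(h,\Omega,\mu)$. By \eqref{green} and Lemma
\ref{decay}, $\mathcal T$ is defined and bounded in $C_b$ on a complex
neighborhood of $(1,\omega,0)$. It is holomorphic for each fixed $x$, hence
analytic with values in $C_b$. The square of $\partial_h\mathcal T$ is compact, by
\eqref{gain} and Ascoli's theorem.

Add the equations $q\in\Sigma$ and $(q-\phi,\chi_l)=\xi_l$. The derivative of the
whole system in $(h,\Omega,\mu)$ is then Fredholm of index zero. An element
$(\dot h,\dot\Omega,\dot\mu)$ of its kernel gives a variation $a\in T$ of $q$ with
$(a,\chi_l)=0$ and $L_Ra+\dot\Omega\phi=\dot\mu\cdot\chi$. So $(L_Ra,a)=0$, which
forces $a=0$. Pairing with $\psi_l$ gives $\dot\mu=0$, and then $\dot\Omega=0$ and
$\dot h=0$. The analytic implicit function theorem now yields $h$, $\Omega$ and
$\mu$.

The map $q$ is analytic into $L^2$, hence into $H^2$ by the equation. The entries
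of $F''(q)$ are analytic into $C_b$ by \eqref{gain}. Pairing the equation with
$\partial_lq$ gives $\mu_l=\partial_lU$, and uniqueness for the linearized system
gives $\partial_lq(0)=\psi_l$. Finally, \eqref{split} is Taylor's formula for
$E+Q_\Omega$ at $q$, since $(w,\chi_l)=0$, $\Im w\in T$ and
$(w,\vartheta q)=-Q_\vartheta(w)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s3}

The necessity of the condition splits into three cases.

\begin{proposition}\label{pA}
If $L_R$ is not nonnegative on $T$, then $e^{i\omega t}\phi$ is unstable.
\end{proposition}

\begin{proposition}\label{pB}
If $L_R\ge0$ on $T$, and $U$ takes negative values arbitrarily near $0$, then
$e^{i\omega t}\phi$ is unstable.
\end{proposition}

\begin{proposition}\label{pC}
If $L_R\ge0$ on $T$, $U\ge0$ near $0$, and $\phi$ is not a strict local minimizer,
then $e^{i\omega t}\phi$ is unstable.
\end{proposition}

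\begin{proof}[Proof of Theorem \ref{thm1}]
If $\phi$ is not a strict local minimizer, one of the three propositions applies.
Let $\phi$ be a strict local minimizer. Then $L_R\ge0$ on $T$ and $U\ge0$. If the
wave were unstable, the conservation laws would give, for small $\eps>0$, a
sequence $u_i$ with $\dist(u_i,\cO)=\eps$ whose energy and charges tend to those
of $\phi$. We apply symmetries, adjust the charges and normalize. By
\eqref{split}, a subsequence then converges to some $q(\xi)$ with $U(\xi)=0$ and
$\dist(q(\xi),\cO)=\eps$. This contradicts strictness.
\end{proof}

Proposition \ref{pA} is the linearly unstable case, and the classical cone
argument applies.

\begin{proof}[Proof of Proposition \ref{pA}]
We may assume $\lambda_1>0$. Take the initial value $\phi+\delta\psi_1$ and adjust
its charges, which changes it by $O(\delta^2)$. Its energy is less than $E(\phi)$.
Put $w=v-\phi$, $\xi_l=(w,\psi_l^*)$ and $\eta_l=(w,i\psi_l)$. While $w$ is small,
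Lemma \ref{modes} and the conservation laws give $\|w\|\le C|\xi|$. Pairing
\eqref{veq} with $\g\phi$ gives $\dot\theta-\omega=O(\|w\|)$, and so
$$\dot\xi_l=\eta_l+o(|\xi|),\qquad\dot\eta_l=\lambda_l^2\xi_l+o(|\xi|).$$
Let $z_+=(\eta_l+\lambda_l\xi_l)_{\lambda_l>0}$, and let $z_0$ be the component of
$(\xi,\eta)$ in the center-stable space of the linear part. Choose a norm for
$z_0$ in which its linear growth rate is less than every positive $\lambda_l$, and
such that $|z_0|<|z_+|$ initially. This inequality persists, and $|z_+|$ grows
exponentially, until $\|w\|$ reaches a small number $r$ independent of $\delta$.
At that time $|z_+|\ge cr$. The linear map $w\mapsto z_+$ vanishes on the tangent
space of $\cO$ at $\phi$, so $\dist(u,\cO)\ge c'r$.
\end{proof}

\section{Formal Solutions}\label{s4}

Proving instability by means of asymptotic series goes back to Lyapunov, and was
developed for degenerate equilibria by Kozlov (see \cite{KF}). We need such series
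without any nondegeneracy, and with a lower bound for the potential around them.

Let $\K$ be the field of Hahn series $\sum c_\beta\tau^\beta$ with real
coefficients and well-ordered support in $\mathbb Q$, ordered so that $\tau$ is a
positive infinitesimal. This field is real closed. So a rational function without
poles on
$$\Sp=\{\xi\in\K^n:|\xi|=\tau\}$$
attains its minimum there, and the Lagrange multiplier rule holds. Let $\ord$
denote the least exponent. For $\beta\in\R$, we write $f=O(\tau^\beta)$ if
$\ord f\ge\beta$, and $f=o(\tau^\beta)$ if $\ord f>\beta$. The derivation
$\D=\tau\,d/d\tau$ satisfies
\begin{equation}\label{euler}
\D f=\beta f+o(\tau^\beta)\quad\text{if }f=O(\tau^\beta).
\end{equation}
A \emph{Puiseux series} is an element of $\K$ whose exponents have a common
denominator.

Let $\mathcal U(\xi)$ be a real polynomial divided by a power of $|\xi|^2$. Let
$g(\xi)$ be a polynomial matrix with $g(0)=I$, and let $R(\xi,\eta)$ be a
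polynomial vector that vanishes to second order at $\eta=0$. For $y\in\K^n$ and
$\rho\in\K$, put
$$\cA(y,\rho)=g(y)(\rho\D)^2y-R(y,\rho\D y),\qquad
\cB(y,\xi)=\mathcal U(\xi)-\mathcal U(y)-\nabla\mathcal U(y)\cdot(\xi-y).$$
Here $\rho\D$ plays the role of the time derivative.

\begin{proposition}\label{formal}
Let $y_1$ minimize $\mathcal U$ on $\Sp$. Assume that
$\mathcal U(y_1)=-\frac12\rho_0^2\tau^2(1+o(1))$, where
$\rho_0=c\tau^{\alpha/2-1}$, $c>0$ and $\alpha\ge0$. Put
$\lambda(\beta)=\beta(\beta-1+\alpha/2)$. Then there are Puiseux series
$y=y_1+o(\tau)\in\Sp$ and $\rho=\rho_0(1+o(1))$ such that
\begin{equation}\label{newton}
\cA(y,\rho)+\nabla\mathcal U(y)=0
\end{equation}
and, for every integer $\beta\ge1$ and every $\xi\in\Sp$,
\begin{equation}\label{support}
\cB(y,\xi)\ge-(\lambda(\beta)+2)\rho_0^2\,(|\xi-y|^2+\tau^{2\beta}).
\end{equation}
\end{proposition}

We use a version of a theorem of Grigoriev and Singer \cite{GS}, proved at the end
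of this section.

\begin{lemma}\label{puiseux}
If $f\in\K$ satisfies $P(f,\D f,\dots,\D^df)=0$ for a nonzero real polynomial $P$,
then $f$ is a Puiseux series.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{formal}]
Let $y=O(\tau)$, $\rho=\rho_0(1+o(1))$, $\beta>1$, $z=O(\tau^\beta)$ and
$\epsilon=O(\tau^{\beta-1})$. From \eqref{euler} we get
$\cA(y,\rho)=\frac\alpha2\rho_0^2y+o(\rho_0^2\tau)$ and
\begin{equation}\label{var}
\cA(y+z,\rho(1+\epsilon))-\cA(y,\rho)
=\rho_0^2\{\lambda(\beta)z+(\alpha+\beta-1)\epsilon y+o(\tau^\beta)\}.
\end{equation}
For real $\beta\ge1$, call $(y,\rho)$ an \emph{approximation of order $\beta$} if
$y\in\Sp$, $\rho=\rho_0(1+o(1))$, and
\begin{itemize}
\item[(i)] $\cA(y,\rho)+\nabla\mathcal U(y)=o(\rho_0^2\tau^\beta)$,
\item[(ii)] $\cB(y,\xi)+\frac12\lambda\rho_0^2|\xi-y|^2\ge0$ for all $\xi\in\Sp$
and all real $\lambda>\lambda(\beta)$.
\end{itemize}

\emph{Step 1: the first approximation.} We have $\nabla\mathcal U(y_1)=\mu y_1$.
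Since $y_1\cdot\D y_1=\tau^2$, it follows that $\mu\tau^2=\D(\mathcal U(y_1))$,
so $\mu=-(\alpha/2+o(1))\rho_0^2$. Minimality gives
$\cB(y_1,\xi)\ge\frac\mu2|\xi-y_1|^2$ on $\Sp$. As $\lambda(1)=\alpha/2$, the pair
$(y_1,\rho_0)$ is an approximation of order $1$.

Consider families $(y_\beta,\rho_\beta)$ of approximations of order $\beta$,
indexed by an interval with least element $1$ and starting from $(y_1,\rho_0)$,
such that
$$y_{\beta'}-y_\beta=o(\tau^\beta),\qquad
\rho_{\beta'}-\rho_\beta=o(\rho_0\tau^{\beta-1})\qquad(\beta<\beta').$$
By Zorn's lemma there is a maximal one. The function $\lambda$ is strictly
increasing on $[1,\infty[$, so an approximation of order $\beta$ is also one of
slightly higher order. The interval is therefore of the form $[1,\beta_*[$. Each
coefficient of $y_\beta$ or $\tau\rho_\beta/\rho_0$ with exponent less than
$\beta_*$ is eventually constant. These coefficients define $y_*$ and $\rho_*$
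with $y_*-y_\beta=o(\tau^\beta)$ and $\rho_*-\rho_\beta=o(\rho_0\tau^{\beta-1})$
for all $\beta<\beta_*$.

\emph{Step 2: $\beta_*=\infty$.} Suppose not. Let $y$ minimize
$$\Phi(\xi)=\mathcal U(\xi)+\cA(y_*,\rho_*)\cdot\xi
+\tfrac12\lambda(\beta_*)\rho_0^2|\xi-y_*|^2$$
on $\Sp$, and write $\nabla\Phi(y)=\mu y$. Fix $\beta<\beta_*$ and put
$z=y-y_\beta$. By (i) and \eqref{var}, $\nabla\Phi(y_\beta)=o(\rho_0^2\tau^\beta)$.
Moreover,
$$0\ge\Phi(y)-\Phi(y_\beta)=\cB(y_\beta,y)
+\tfrac12\lambda(\beta_*)\rho_0^2|z|^2+\nabla\Phi(y_\beta)\cdot z.$$
Since $\lambda(\beta_*)>\lambda(\beta)$, (ii) gives $z=o(\tau^\beta)$ and
$\cB(y_\beta,y)=o(\rho_0^2\tau^{2\beta})$. As
$\nabla\mathcal U(y_\beta)=O(\rho_0^2\tau)$, we obtain
$$\mathcal U(y)-\mathcal U(y_\beta)=o(\rho_0^2\tau^{\beta+1}),\qquad
\nabla\mathcal U(y)-\nabla\mathcal U(y_\beta)=\mu y+o(\rho_0^2\tau^\beta).$$
Apply $\D$ to the first relation, and use the second and $y\cdot\D y=\tau^2$. This
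gives $\mu=o(\rho_0^2\tau^{\beta-1})$. Since $\beta<\beta_*$ was arbitrary,
$$y-y_*=O(\tau^{\beta_*}),\qquad\mu=O(\rho_0^2\tau^{\beta_*-1}).$$
Put $\epsilon=-\mu/((\alpha+\beta_*-1)\rho_0^2)$ and $\rho=\rho_*(1+\epsilon)$. By
\eqref{var}, $(y,\rho)$ satisfies (i) at order $\beta_*$. It satisfies (ii)
because $\mu=o(\rho_0^2)$ and, on $\Sp$,
$$0\le\Phi(\xi)-\Phi(y)=\cB(y,\xi)
+\tfrac12(\lambda(\beta_*)\rho_0^2-\mu)|\xi-y|^2.$$
This extends the maximal family, a contradiction.

\emph{Step 3: conclusion.} Now $(y_\beta,\rho_\beta)$ converges in $\K$ to
$(y,\rho):=(y_*,\rho_*)$, so $y\in\Sp$ and \eqref{newton} holds. For
$\beta<\beta'$,
$$\cB(y_{\beta'},\xi)=\cB(y_\beta,\xi)+\cB(y_{\beta'},y_\beta)
+(\nabla\mathcal U(y_\beta)-\nabla\mathcal U(y_{\beta'}))\cdot(\xi-y_\beta).$$
We bound the first two terms from below by (ii). The difference of the gradients
is $o(\rho_0^2\tau^\beta)$ by (i) and \eqref{var}. This gives \eqref{support} with
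$y_{\beta'}$ in place of $y$, and we let $\beta'\to\infty$.

By \eqref{newton} and $|y|=\tau$, the field $\R(\tau,y,\rho\D y)$ contains $\rho$
and is stable under $\rho\D$, hence under $\D$. It has finite transcendence
degree, so Lemma \ref{puiseux} applies to each of its elements.
\end{proof}

\begin{proof}[Proof of Lemma \ref{puiseux}]
We may assume that $f$ has infinitely many terms. Let $\beta_1<\beta_2<\cdots$ be
its first exponents, and let $f_j$ be the sum of its first $j-1$ terms. It
suffices to show that the $\beta_j$ have a common denominator, since they then
tend to infinity and exhaust the support.

Write $Q(f)$ for $Q(f,\dots,\D^df)$. Call a real polynomial $Q$ \emph{settled} if
$\ord(Q(f_j)-Q(f))>\ord Q(f)$ for all large $j$. Nonzero constants are settled,
and $P$ is not. Let $Q\ne0$ be unsettled and of least degree. Let $o_l$ be the
least order at $f$ of its partial derivatives of order $l$. For large $j$, the
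minimum of $o_l+l\beta_j$ over $l\ge1$ is attained at a single index $l$, which
does not depend on $j$.

Choose a derivative $Q^*$ of $Q$ of order $l-1$ whose gradient at $f$ has order
$o_l$, and expand $Q^*(f_j)$ by Taylor's formula at $f$. The linear term has order
exactly $o_l+\beta_j$ for large $j$. Indeed, its coefficient at that exponent is a
nonzero multiple of a fixed nonzero polynomial evaluated at $\beta_j$. The terms
of higher degree have larger order. If $l\ge2$, then $Q^*(f)$ has larger order as
well, so $Q^*$ is unsettled. This is impossible, so $l=1$ and
$\ord(Q(f_j)-Q(f))=o_1+\beta_j$.

These numbers increase and $Q$ is unsettled, so they stay below $\ord Q(f)$. Hence
$o_1+\beta_j=\ord Q(f_j)$ lies in the group generated by
$\beta_1,\dots,\beta_{j-1}$ for all large $j$. Thus all $\beta_j$ lie in a finitely
generated subgroup of $\mathbb Q$.
\end{proof}

\section{Proof of Proposition \ref{pB}}\label{s5}

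By the curve selection lemma, $U<0$ along an analytic arc issuing from $0$. So
there are an integer $\ell$ and real $v_i\in\Sigma\setminus\{\phi\}$ with
\begin{equation}\label{order}
v_i\to\phi,\qquad E(v_i)\le E(\phi)-\|v_i-\phi\|^\ell.
\end{equation}
This is all we use from Lemma \ref{red}. In this section $\xi$, $\Omega$ and $\cH$
are defined anew.

\subsection{A Formal Invariant Manifold}

Let $\zeta=(\xi,\eta)\in\R^n\times\R^n$.

\begin{lemma}\label{manifold}
There are formal power series in $\zeta$,
$$K=\phi+\xi\cdot\psi+i\eta\cdot\psi^*+\cdots,\qquad\Omega=\omega+\cdots,\qquad
V=(\eta,A),\quad A=O(|\zeta|^2),$$
with coefficients in $X\cap Y$, $\g$ and $\R^{2n}$ respectively, such that
\begin{equation}\label{inv}
iV\cdot\nabla_\zeta K=E'(K)+\Omega K,\qquad
Q_\vartheta(K)=Q_\vartheta(\phi)\ \ (\vartheta\in\g),\qquad\Im K\in T.
\end{equation}
The series $\Re K$, $\Omega$ and $A$ are even in $\eta$, and $\Im K$ is odd. Put
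$H=E(K)-E(\phi)$ and $\mathcal U=H|_{\eta=0}$. Then
\begin{equation}\label{struct}
g(\xi)A=-\nabla\mathcal U(\xi)+R(\xi,\eta),
\end{equation}
where $g(0)=I$, $R=O(|\eta|^2)$, and the entries of $g-g^T$ lie in the ideal
generated by the components of $\nabla\mathcal U$.
\end{lemma}

\begin{proof}
We expand $F'(K)$ at $\phi(x)$ for each $x$. The coefficients of $F_j(K)$ are sums
of terms $\phi^{p_\alpha}/\phi_j$ multiplied by real or imaginary parts of
quotients $f_l/\phi_l$, where $f$ is a coefficient of $K$. By \eqref{gain} they
belong to $Y$.

Add a term $i\Omega_1K$ to the right side of the first equation in \eqref{inv},
with $\Omega_1$ odd in $\eta$ and with values in $\g$. Lemma \ref{modes} solves
the equations in degree one. Order the other monomials by total degree, and then
by degree in $\eta$. Since $\eta\cdot\nabla_\xi$ raises the latter, each step is
one of the following problems, with known $f\in Y$. For a monomial even in $\eta$
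we must solve
$$L_Ra+\vartheta\phi+A'\cdot\psi^*=f$$
for $(a,\vartheta,A')\in X_\R\times\g\times\R^n$, with the products of $a$ with
$\g\phi$ prescribed. For an odd monomial we must solve $L_Ib+\vartheta\phi=f$ for
$(b,\vartheta)\in T\times\g$. Both problems are solvable by Lemma \ref{modes} and
the Fredholm alternative, and $a,b\in Y$ by Lemma \ref{decay}. Pairing the
resulting equation with $i\vartheta K$ gives $(\Omega_1K,\vartheta K)=0$ for all
$\vartheta\in\g$. Hence $\Omega_1=0$.

By \eqref{inv},
\begin{equation}\label{dH}
\partial_jH=(iV\cdot\nabla_\zeta K,\partial_jK),\qquad1\le j\le2n.
\end{equation}
At $\eta=0$, $\partial_\xi K$ is real and $\partial_\eta K$ is imaginary. Put
$g_{jl}=(i\partial_{\xi_j}K,\partial_{\eta_l}K)|_{\eta=0}$. Then \eqref{dH} gives
$\nabla\mathcal U=-gA(\xi,0)$, and \eqref{struct} follows because $A$ is even.
Differentiating \eqref{dH} in $\eta$ shows that $g$ equals the symmetric matrix
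$\nabla_\eta^2H|_{\eta=0}$ modulo the ideal generated by $A(\xi,0)$.
\end{proof}

Fix an integer $k>\ell$, to be chosen later, and truncate all these series at
degree $k+1$, keeping their names. Then the identities above hold as identities
between functions, with errors $O(|\zeta|^k)$. For \eqref{inv} this is true in
$X^*$, and also after one differentiation in $\zeta$.

Only the nonlinear term needs comment. For fixed $L$ and small $\zeta$, we have
$|K_j-\phi_j|\le\phi_j/2$ in the ball $|x|\le L\log(1/|\zeta|)$, uniformly along
the segment from $0$ to $\zeta$. There Taylor's formula applies, with an
exponentially decaying remainder. Outside the ball all terms are bounded by
$Ce^{-c|x|}$, so they contribute $O(|\zeta|^k)$ if $L$ is large. The same
splitting and \eqref{quad} give
\begin{equation}\label{quad2}
|(\cN(K,w),\partial_jK)|\le C(\|w\|^2+|\zeta|^k)\quad\text{for }\|w\|\le1.
\end{equation}

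We use a symplectically orthogonal decomposition, as in \cite{wei,FGJS}. By the
implicit function theorem, each normalized $v$ can be written uniquely as
$$v=K(\zeta)+w,\qquad(w,i\partial_jK(\zeta))=0\quad(1\le j\le2n),$$
with $\zeta$ small and Lipschitz in $v$. By parity, $\eta=0$ when $v$ is real. Put
$e=E(v)-E(\phi)-H(\zeta)$.

\begin{lemma}\label{modul}
For normalized $v\in\Sigma$ we have $c\|w\|^2\le e+C|\zeta|^k$. Along a solution
in $\Sigma$ that stays near $e^{i\g}\phi$,
$$|\dot\zeta-V(\zeta)|\le C(|e|+|\zeta|^k),\qquad
|\dot e|\le C|V(\zeta)||e|+C|\zeta|^k.$$
\end{lemma}

\begin{proof}
We have $\Im w\in T$ and $(w,\vartheta K)=O(\|w\|^2+|\zeta|^k)$. Expand
$E+Q_\Omega$ at $K$. The linear term is $O(|\zeta|^k)$ by \eqref{inv}, and Lemma
\ref{modes} gives the first inequality.

Put $\cH=E''(K)+\Omega$ and $\varpi=\dot\theta-\Omega$. Equation \eqref{veq} becomes
$$i(\dot\zeta-V)\cdot\nabla_\zeta K+i\dot w
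=\cH w-\cN(K,w)+\varpi v+O(|\zeta|^k).$$
The left side is orthogonal to $\g\phi$, so $\varpi=O(\|w\|+|\zeta|^k)$. Now pair
with $\partial_jK$. Differentiating the orthogonality conditions and \eqref{inv},
we find
\begin{align*}
(i\dot w,\partial_jK)&=(w,i\dot\zeta\cdot\nabla_\zeta\partial_jK),\\
(\cH w,\partial_jK)&=(w,iV\cdot\nabla_\zeta\partial_jK)+O(\|w\|^2+|\zeta|^k),
\end{align*}
and $(\vartheta K,\partial_jK)=O(|\zeta|^k)$. The matrix
$(i\partial_lK,\partial_jK)$ is invertible, so \eqref{quad2} gives
$\dot\zeta-V=O(\|w\|^2+|\zeta|^k)$. Finally, $\dot e=-\nabla H\cdot\dot\zeta$,
and \eqref{dH} gives $\nabla H=O(|V|+|\zeta|^k)$ and
$\nabla H\cdot V=O(|\zeta|^k)$.
\end{proof}

\subsection{Escape along a Formal Solution}

\begin{proof}[Proof of Proposition \ref{pB}]
Constants written $C_\ell$ do not depend on $k$. We have $\mathcal U=O(|\xi|^3)$.
By \eqref{order} and Lemma \ref{modul}, $\mathcal U(\xi_i)\le-c|\xi_i|^\ell$ along
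a sequence $0\ne\xi_i\to0$. So Proposition \ref{formal} applies, with
$3\le\alpha\le\ell$, and gives $y$ and $\rho$.

For a unit vector $z\in\K^n$ orthogonal to $y$, take $\beta=\ell$ and
$\xi=\tau(y+\tau^\ell z)/|y+\tau^\ell z|$ in \eqref{support}. Since
$\tau^{\ell-1}=o(\rho^2)$, we get
$\nabla^2\mathcal U(y)z\cdot z\ge-C_\ell\rho^2$. Also $\D y=y+o(\tau)$, and the
vector $\nabla^2\mathcal U(y)\D y=-\D\cA(y,\rho)$ has norm at most
$C_\ell\rho^2\tau$. Hence
$$M:=\nabla^2\mathcal U(y)+C_\ell\rho^2I\ge\rho^2I.$$
Truncate $y$ and $\rho$ at a high order and increase $C_\ell$ by $1$. Then this
inequality holds for small real $\tau>0$, and \eqref{newton} holds up to
$O(\tau^k)$. Define $\tau(t)$ for $t\le0$ by $\dot\tau=\rho\tau$ and
$\tau(0)=\tau_0$, with $\tau_0$ small. Then $d/dt=\rho\D$, and $\tau\to0$ as
$t\to-\infty$.

By Rellich's theorem, $M=S^T\Lambda S$ with $S$ orthogonal and $\Lambda$ diagonal,
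both analytic in a root of $\tau$. The entries of $\Lambda$ have orders in
$[0,\ell]$. Put
$$B=\rho\,\big(S^T\D S+\tfrac12S^T\Lambda^{-1}(\D\Lambda)S\big).$$
The bracket is a convergent Puiseux series whose limit at $0$ has norm at most
$\ell/2$. Therefore, for small $\tau$,
\begin{equation}\label{MB}
\dot M=B^TM+MB,\qquad|B|\le C_\ell\rho,\qquad|\dot B|\le C_\ell\rho^2.
\end{equation}

For $t_1<0$, let $u$ be the solution whose value at $t_1$ is
$K(y(t_1),\dot y(t_1))$ with adjusted charges. Put $z=\xi-y$ and
$z_1=\eta-\dot y$. At $t_1$, the quantities $z$, $z_1$ and $e$ are $O(\tau^k)$.
Consider the largest interval $[t_1,t_2]\subset[t_1,0]$ on which
$|z|+|z_1|+\|w\|\le\tau^\ell$. The estimates below are uniform in $t_1$.

On this interval $|V(\zeta)|=o(\rho)$, so Lemma \ref{modul} gives
$|\D e|\le|e|+C\tau^{k-\ell}$. Thus $e=O(\tau^{k-\ell})$. Let $g_0$ be the
symmetric part of $g(y)$. Since $\nabla\mathcal U(y)=O(\rho^2\tau)$ and
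$\tau^\ell=o(\rho^2)$, we have $g(\xi)=g_0+o(\rho^2)$. Subtracting
\eqref{newton} from \eqref{struct} and using Lemma \ref{modul}, we get
\begin{align*}
\dot z&=z_1+O(\tau^{k-\ell}),\\
g_0\dot z_1&=-\nabla^2\mathcal U(y)z+o(\rho^2|z|+\rho|z_1|)+O(\tau^{k-\ell}).
\end{align*}
Put $\pi=z_1+Bz$ and $\cE=g_0\pi\cdot\pi+Mz\cdot z$. By \eqref{MB}, the terms
$\pm2Mz\cdot\pi$ cancel in $\dot\cE$. Since $\rho^2|z|^2\le\cE$, we obtain
$$\D\cE\le C_\ell\,\cE+C\tau^{k-2\ell}.$$
Now choose $k>C_\ell+5\ell$. Then $\cE\le C\tau^{k-2\ell}$, and
$$|z|^2+|z_1|^2+\|w\|^2\le C\tau^{k-3\ell}=o(\tau^{2\ell}).$$
So $t_2=0$ if $\tau_0$ is small.

At $t=0$ we have $|\eta|\ge|\dot y(0)|/2>0$, whereas $\eta$ vanishes on $\cO$.
Thus $\dist(u(0),\cO)$ is bounded below independently of $t_1$, while
$u(t_1)\to\phi$ as $t_1\to-\infty$.
\end{proof}

\section{Proof of Proposition \ref{pC}}\label{s6}

We return to the notation of Lemma \ref{red}. Let $\B$ be a small closed ball of
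radius $r_0$ about $0\in\R^n$, and let $Z=\{\xi\in\B:U(\xi)=0\}$. Since $U\ge0$,
we have $|\nabla U|^2\le CU$ on $\B$.

By assumption there are $u_i\in\Sigma\setminus\cO$ with $u_i\to\phi$ and
$E(u_i)\le E(\phi)$. Applying symmetries, we may assume that $u_i$ is normalized
and $(u_i,\nabla\phi)=0$. By \eqref{split}, $u_i=q(\xi_i)$ with
$\xi_i\in Z\setminus\{0\}$. By curve selection, $Z$ contains an analytic arc from
$0$ whose unit tangent $\mathbf e$ at $0$ satisfies
$(\mathbf e\cdot\psi,\nabla\phi)=0$. In particular, $\mathbf e\cdot\psi$ is not
tangent to $\cO$.

We shall construct solutions of very small excess energy that travel a fixed
distance along $Z$. The difficulty is that $Z$ may be singular. A motion along $Z$
can lose its kinetic energy to transverse oscillations and be reflected, so the
path has to be chosen with care.

\subsection{Slow Motion along the Minimizers}

Let $L_R(\xi)$ and $L_I(\xi)$ be the two blocks of $\cH(\xi)$, and write
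$\partial_\eta=\eta\cdot\nabla_\xi$. Define
\begin{equation}\label{metric}
g(\xi)(\eta,\eta)=\max_{b\in T}\{2(\partial_\eta q,b)-(L_I(\xi)b,b)\},
\end{equation}
and let $B(\xi)\eta$ be the maximizer. Then $g$ is an analytic metric with $g(0)=I$.

Consider solutions in $\Sigma$ with $E(u)=E(\phi)+\eps^2/2+o(\eps^2)$, where
$\eps\to0$. We use the slow time $s=\eps t$, and a prime denotes $d/ds$. As in
Lemma \ref{red}, write
$$v=q(\xi)+\eps w,\qquad w=a+ib,\qquad b=B(\xi)\eta+b_0,\qquad
(b_0,\partial_lq)=0,$$
and put $e=1-g(\xi)(\eta,\eta)$. The next lemma uses weak limits in the manner of
Bornemann \cite{bor}.

\begin{lemma}\label{slow}
On a fixed compact interval of $s$ on which $v$ stays near $\phi$ and $\xi\in\B$,
the function $w$ is bounded in $X$, and
\begin{align*}
&\xi'=\eta+\mathsf b,\\
&(g\eta)'=-\eps^{-2}\nabla U+\tfrac12\nabla g(\eta,\eta)+\mathsf M\eta+O(e)+o(1),\\
&\eps^{-2}U+|\mathsf b|^2+|\mathsf M|^2\le Ce+o(1).
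\end{align*}
The vector $\mathsf b$ and the matrix $\mathsf M$ tend to $0$ weakly in $L^2$ as
$\eps\to0$. The constants depend only on $\phi$ and $\B$.
\end{lemma}

\begin{proof}
By \eqref{split}, $w$ is bounded and
$$e=2\eps^{-2}U+(L_R(\xi)a,a)+(L_I(\xi)b_0,b_0)+o(1).$$
So $e$ controls $\eps^{-2}U+\|a\|^2+\|b_0\|^2$ up to $o(1)$. With
$\dot\theta-\Omega=\eps\varpi$, equation \eqref{veq} reads
\begin{equation}\label{sloweq}
i\eps v'=\nabla U\cdot\chi+\eps\cH w-\cN(q,\eps w)+\eps\varpi v.
\end{equation}
Pairing with $\g\phi$ gives $|\varpi|^2\le Ce+o(1)$.

By \eqref{metric}, $L_I(\xi)B\eta-\partial_\eta q$ lies in $\g\phi$. It is $o(1)$,
because $(\partial_\eta q,\vartheta q)=0$ and
$L_I(\xi)\vartheta q=\vartheta\,\nabla U\cdot\chi=O(\eps)$. The imaginary part of
\eqref{sloweq} is therefore $\Re v'=\partial_\eta q+L_I(\xi)b_0+o(1)$ in $X^*$.
Hence
$$\mathsf b_l=(L_I(\xi)b_0,\chi_l)+o(1),\qquad
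\eps a'=L_I(\xi)b_0-\partial_{\mathsf b}q+o(1).$$
Along any subsequence for which $\xi$ converges uniformly and $b_0$ converges
weakly to some $\bar b$, the function $L_I(\xi)\bar b$ is a combination of the
$\partial_lq$. Since $\bar b\in T$ is orthogonal to these, $\bar b=0$. Thus $b_0$
and $\mathsf b$ tend weakly to $0$.

Next, $(g\eta)_l=(b,\partial_lq)$. From the derivative of \eqref{qeq} and from
$(a,\vartheta q)=-\eps Q_\vartheta(w)$, we get
$(\cH w,\partial_lq)=\frac\eps2(\partial_l\Omega\,w,w)$. Moreover, uniformly for
bounded $w$,
$$\eps^{-2}(\cN(q,\eps w),\partial_lq)=-\tfrac12(\partial_l[E''(q)]w,w)+o(1).$$
Indeed, by \eqref{quad}, \eqref{gain} and
$|\partial_lq_j|\le C\langle x\rangle q_j$, the region of large $|x|$ and the set
$\{|w|>\eps^{-1/2}\}$ contribute arbitrarily little to either side. Elsewhere
Taylor's formula applies. So the real part of \eqref{sloweq} gives
$$(g\eta)_l'=-\eps^{-2}\partial_lU+(b,\partial_{\xi'}\partial_lq)
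-\tfrac12(\partial_l\cH\,w,w)-(\varpi a,\partial_lq)+o(1).$$
By \eqref{metric}, the terms quadratic in $\eta$ add up to
$\frac12\partial_lg(\eta,\eta)$. The terms bilinear in $\eta$ and
$(b_0,\mathsf b)$ define $\mathsf M\eta$. The remaining quadratic terms are
$O(e)+o(1)$.
\end{proof}

\subsection{A Modulated Energy}

For a curve $y(s)$ in $\B$, we denote its acceleration in the metric $g$ by
\begin{equation}\label{force}
f=(g(y)y')'-\tfrac12\nabla g(y)(y',y').
\end{equation}
The next lemma provides a path that is pressed against $Z$, together with a
velocity field around it. Vector fields with property (b) are also used by Burgos
and Paternain \cite{BP}.

\begin{lemma}\label{guide}
Let $C_0\ge4$ be an integer. There are integers $\Lambda\ge1$ and
$k=C_0\Lambda^4$, a convergent Puiseux curve $y(s)=\pm s\mathbf e+o(s)$ with
$$\dist(y,Z)+|g(y)(y',y')-1|=O(s^{2k}),$$
and a locally Lipschitz field $W(s,\xi)$, defined for small $s>0$ and
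$|\xi-y(s)|\le r_0/2$, with the following properties. Put $z=\xi-y(s)$ and
$r=s^{-1}(|z|^2+s^{2k})^{1/2}$.
\begin{itemize}
\item[{\rm(a)}] $|W|\le\Lambda r$, and $|W'|\le\Lambda s^{-1}(|z'|+kr)$ almost
everywhere along any $C^1$ curve $\xi(s)$.
\item[{\rm(b)}] $|(y'+W)\cdot\nabla U(\xi)|\le\Lambda s^{-1}U(\xi)$.
\item[{\rm(c)}] $|f\cdot W+f'\cdot z|\le\Lambda s^{-1}(|f\cdot z|+r^2)$.
\item[{\rm(d)}] $f\cdot z\ge-\Lambda r^2$ if $\xi\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pC}]
Apply Lemma \ref{guide}, with $C_0$ to be fixed below. Let $0<\delta<s_0$, with
$s_0$ so small that $|y'|\le2$ and $|y''|\le1/s$ on $]0,s_0]$. Let $\xi_\delta$ be
a point of $Z$ nearest to $y(\delta)$, and let $\eta_\delta$ be $y'(\delta)$
normalized in the metric $g(\xi_\delta)$. Let $u$ be the solution whose value at
slow time $\delta$ is $q(\xi_\delta)+i\eps B(\xi_\delta)\eta_\delta$ with adjusted
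charges. Lemma \ref{slow} applies while $|z|\le r_0/4$. Below, $o(1)$ refers to
$\eps\to0$ with $\delta$ fixed.

Put $V=y'+W$ and $\zeta=\eta-V$, and define
$$\mathcal D=\tfrac12\big(e+g(\zeta,\zeta)\big)
=\tfrac12-g(\eta,V)+\tfrac12g(V,V),\qquad\cE=\mathcal D+f\cdot z+kr^2,$$
where $g=g(\xi)$. Since $\dist(\xi,Z)=o(1)$ and $k\ge4\Lambda$, (d) gives
\begin{equation}\label{coer}
\mathcal F:=|e|+|\zeta|^2+|f\cdot z|+kr^2\le C\cE+o(1).
\end{equation}
We have
$\mathcal D'=-(g\eta)'\cdot V-g(\zeta,y''+W')+\frac12\partial_{\xi'}g(V,V)$.
By Lemma \ref{slow},
\begin{align*}
\mathcal D'={}&-\big\{g(y'',\zeta)+\partial_Vg(V,\zeta)
-\tfrac12\partial_\zeta g(V,V)\big\}
-V\cdot\mathsf MV+\tfrac12\partial_{\mathsf b}g(V,V)\\
&+\eps^{-2}V\cdot\nabla U-g(\zeta,W')+O\big(|V|(|e|+|\zeta|^2)\big)+o(1).
\end{align*}
Here $|V|\le C\Lambda/s$, and the expression in braces is
$f\cdot\zeta+O(\Lambda^2s^{-1}r|\zeta|)$. Since $z'=\zeta+W+\mathsf b$,
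\begin{align*}
(f\cdot z)'&=f\cdot\zeta+f\cdot\mathsf b+(f\cdot W+f'\cdot z),\\
(kr^2)'&\le2ks^{-1}r|z'|+2k^2s^{2k-3}.
\end{align*}
The terms $f\cdot\zeta$ cancel. We use (a), (b), (c), \eqref{coer} and
$kr(|\zeta|+|\mathsf b|)\le C\sqrt k\,\mathcal F+o(1)$, and obtain
$$\cE'\le C_1\Lambda^2\sqrt k\,s^{-1}\cE+2k^2s^{2k-3}+\mathsf n,$$
where $C_1$ depends only on $\phi$ and $\B$, and
$$\mathsf n=f\cdot\mathsf b-V\cdot\mathsf MV
+\tfrac12\partial_{\mathsf b}g(V,V)+o(1).$$
The functions $\xi$ and $V$ are Lipschitz in $s$ uniformly in $\eps$, so
$\mathsf n$ tends weakly to $0$.

Fix $C_0\ge C_1^2$, so that $C_1\Lambda^2\sqrt k\le k$. Initially
$\cE(\delta)\le C\delta^{2k-2}+o(1)$. Integrating the inequality for
$(s^{-k}\cE)'$, we find
$$\limsup_{\eps\to0}\cE(s)\le Cs^{2k-2},\qquad\limsup_{\eps\to0}|z(s)|\le Cs^k,$$
with $C$ independent of $\delta$ and $s_0$. Since $z$ is uniformly Lipschitz, it
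follows that, for small $s_0$ and $\eps$, $|z|$ does not reach $r_0/4$ before time
$s_0$.

At that time, for small $\eps$, we have
$v=\phi\pm s_0\,\mathbf e\cdot\psi+o(s_0)$, uniformly in $\delta$. So
$\dist(u,\cO)\ge cs_0$ for a fixed small $s_0$. The initial value is arbitrarily
close to $\phi$ when $\delta$, and then $\eps$, are small.
\end{proof}

\subsection{Tools from Subanalytic Geometry}

It remains to prove Lemma \ref{guide}. Subanalytic means globally subanalytic.
We use the basic facts of o-minimal geometry \cite{vdD}. In particular, choices
depending on parameters can be made subanalytically, and a subanalytic function of
small $s>0$ is a convergent Puiseux series. We also need the following two
theorems.

\smallskip\noindent
(P) \emph{Preparation} \cite{LR}. The domain of a subanalytic function
$h(P,\lambda)$, with $\lambda\in\R$, splits into finitely many subanalytic sets on
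each of which $h=|\lambda-h_1(P)|^\varrho h_2(P)h_3(P,\lambda)$. Here
$\varrho\in\mathbb Q$, the functions $h_1,h_2$ are subanalytic, and $h_3$ lies
between two positive constants.

\smallskip\noindent
(L) \emph{Lipschitz stratification} (\cite{par2} and
\cite[Proposition 1.5]{par1}, after Mostowski). Let $S$ be a compact subanalytic
set of dimension $d$ with finitely many given compact subanalytic subsets, one of
which is a point. There are compact subanalytic sets
$S^0\subset\dots\subset S^d=S$ and a constant $C$ with the following properties.
Each $S^j\setminus S^{j-1}$ is empty or a manifold of dimension $j$, whose
components are called strata. The given subsets are unions of strata. If
$S^{j-1}\subset S'\subset S^j$, every $L$-Lipschitz vector field on $S'$ that is
tangent to the strata and zero on $S^0$ has a $CL$-Lipschitz extension to $S^j$
that is tangent to the strata.

\smallskip
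The extension in (L) can be taken subanalytic in the data, parameters included.
To see this, let $\Pi_P$ be the orthogonal projection on the tangent space of the
stratum through $P$, and put $\delta(P)=\dist(P,S^{j-1})$. Applying (L) to fields
on $S^{j-1}\cup\{P\}$ that vanish on $S^{j-1}$, we get
$$\|\Pi_P-\Pi_{P'}\|\le C|P-P'|/\delta(P)\quad
\text{for }P,P'\in S^j,\ |P-P'|<\delta(P)/2.$$
Let $\tilde\cV$ be the extension of a field $\cV$ given by (L). Let $\hat\cV$ be
the componentwise extension $\inf_{P'\in S'}(\cV(P')+L|P-P'|)$. Their difference
is $CL$-Lipschitz and vanishes on $S^{j-1}$. Hence the subanalytic extension
$\Pi\hat\cV=\tilde\cV+\Pi(\hat\cV-\tilde\cV)$ is $CL$-Lipschitz.

In each of the next two lemmas, a pigeonhole argument makes the order of accuracy
as large as we wish compared with the constant.

\begin{lemma}\label{geod}
For every function $\Theta$ from the positive integers to themselves, there are an
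integer $\lambda\ge1$ and a convergent Puiseux curve $y(s)=\pm s\mathbf e+o(s)$
such that, with $\mu=\Theta(\lambda)$ and $f$ given by \eqref{force},
\begin{align}
&\dist(y,Z)+|g(y)(y',y')-1|=O(s^{2\mu}),\label{near}\\
&s^2f\cdot(\xi-y)+\lambda|\xi-y|^2\ge-O(s^{2\mu})\quad
\text{uniformly for }\xi\in Z.\label{press}
\end{align}
\end{lemma}

\begin{proof}
Fix an integer $\bar\beta\ge2$ and a much larger integer $L$. Let $U_L$ and $g_L$
be the Taylor polynomials of $U$ and $g$ of degree $4L$, and put
$$\mathcal U(\xi)=-\frac12
+\frac{U_L(\xi)+|\xi|^{4L-2}(|\xi|^2-(\xi\cdot\mathbf e)^2)}{|\xi|^{2L}}
=-\frac12+\frac{U(\xi)}{|\xi|^{2L}}+O(|\xi|^{2L}).$$
Comparison with the arc in $Z$ shows that the minimum of $\mathcal U$ on $\Sp$ is
$-\frac12+o(1)$, and that every minimizer is $\pm\tau\mathbf e+o(\tau)$. Apply
Proposition \ref{formal} with $\alpha=0$ and $\rho_0=1/\tau$, taking for $\cA$ the
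acceleration in the metric $g_L$. By \eqref{newton},
$\frac12g_L(\rho\D y,\rho\D y)+\mathcal U(y)$ is a real constant.

Replace $y$ and $\rho$ by convergent Puiseux series that agree with them to a high
order, keeping $|y|=\tau$. By curve selection, \eqref{support} for
$\beta\le\bar\beta$, with the constant increased by $1$, holds for small real
$\tau$ and all real $\xi$ with $|\xi|=\tau$. Define $s=\tau+o(\tau)$ by
$d/ds=\rho\D$. Then $\nabla\mathcal U(y)=-f+O(\tau^{2L})$.

Since $\mathcal U(y)=O(1)$, we have $U(y)=O(\tau^{2L})$. If $L$ is large, the
\L ojasiewicz inequality gives $\dist(y,Z)=O(\tau^{2\bar\beta})$. Reparametrizing a
curve of nearest points by its norm, we find $\xi(\tau)\in Z$ with $|\xi|=\tau$
and $\xi-y=O(\tau^{2\bar\beta})$. For this $\xi$, \eqref{support} gives
$\mathcal U(y)=-\frac12+O(\tau^{2\bar\beta-2})$. Therefore
$$g(y)(y',y')=1+O(s^{2\bar\beta-2}),\qquad f\cdot y'=O(s^{2\bar\beta-3}).$$

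For $\xi\in Z$ with $|\xi|=|y(s)|$ we have
$\mathcal U(\xi)-\mathcal U(y)\le O(\tau^{2L})$, so \eqref{support} yields
\begin{equation}\label{press2}
s^2f\cdot(\xi-y)+\lambda_\beta|\xi-y|^2\ge-O(s^{2\beta}),\qquad
1\le\beta\le\bar\beta,
\end{equation}
with integers $\lambda_\beta$ that depend only on $\beta$. After enlarging
$\lambda_\beta$, this holds for all $\xi\in Z$. Indeed,
$|y''|+|f|+s|f'|=o(1/s)$, which settles the case $|\xi-y(s)|\ge s/4$. Otherwise
choose $s_1$ with $|y(s_1)|=|\xi|$. Then $|s_1-s|\le2|\xi-y(s)|$, and
$$f(s)\cdot(\xi-y(s))=f(s_1)\cdot(\xi-y(s_1))
+o(s^{-2})|\xi-y(s)|^2+O(s^{2\bar\beta-2}).$$

Finally, apply (P) to the fixed nonnegative function
$$h(y,\tilde f,\lambda)=\max_{\xi\in Z}
\big(-\tilde f\cdot(\xi-y)-\lambda|\xi-y|^2\big)_+.$$
For a Puiseux curve $P(s)$, the order of $\lambda-h_1(P(s))$ takes at most two
values as $\lambda$ runs over $\R$. Hence the order of $h(P(s),\lambda)$ takes at
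most $J$ values, where $J$ does not depend on the curve. Put $\beta_0=1$ and
$\beta_{i+1}=\beta_i+\Theta(\lambda_{\beta_i})$, and carry out the construction
above with $\bar\beta=\beta_J+1$. For some $i<i'\le J$, the order of
$h(y,s^2f,\lambda)$ is the same at $\lambda_{\beta_i}$ and at
$\lambda_{\beta_{i'}}$. By \eqref{press2} it is at least
$2\beta_{i'}\ge2\Theta(\lambda_{\beta_i})$. Take $\lambda=\lambda_{\beta_i}$.
\end{proof}

On $\B\times\B$, define the Lipschitz subanalytic functions
$$\Phi_1(c,\xi)=U(\xi),\qquad\Phi_2(c,\xi)=|\xi-c|^2-\dist(c,Z)^2.$$

\begin{lemma}\label{fields}
Let $d=2n+1$. There is a constant $C$ with the following property. Let $P(s)\to0$
be a convergent Puiseux curve in $\B\times\B$, and let
$1\le\mu_0<\dots<\mu_{d+1}$. Then there are $i\le d$ and, for small $s$, a
subanalytic family $\cV_s$ of $C\mu_i$-Lipschitz vector fields on $\B\times\B$
such that
$$\cV_s(P(s))=sP'(s)+O(s^{\mu_{i+1}}).$$
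Moreover, at interior points the derivative of $\Phi_l$ along $\cV_s$ exists and
is bounded by $C\mu_i|\Phi_l|$, for $l=1,2$.
\end{lemma}

\begin{proof}
In $\R^{2n}\times\R^2$, with last coordinates $\sigma_1$ and $\sigma_2$, let $S$ be
the union of the graph of $(\Phi_1,\Phi_2)$ and of the sections $\sigma_1=0$ and
$\sigma_2=0$ of a large cube. Apply (L) to $S$, these three subsets and the origin.

Let $P_d$ be the lift of $P$ to the graph. Successively, let $P_{j-1}(s)$ be a
subanalytic choice of a point of $S^{j-1}$ nearest to $P_j(s)$. For small $s$ we
have $P_0=0$, and each $P_j$ stays in one stratum. Choose $i$ such that
$]\mu_i,\mu_{i+1}]$ contains none of the $d$ numbers $\ord(P_j-P_{j-1})$.

Starting from $0$ on $S^0$, we construct by induction a $C\mu_i$-Lipschitz field
on $S^j$, tangent to the strata, whose value at $P_j$ is
$sP_j'+o(s^{\mu_{i+1}})$. If $\ord(P_j-P_{j-1})>\mu_{i+1}$, the extension from
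$S^{j-1}$ has this property. Otherwise, for small $s$,
$$|s(P_j-P_{j-1})'|\le(\mu_i+1)\dist(P_j,S^{j-1}).$$
So we can assign the value $sP_j'$ at $P_j$, keeping a Lipschitz constant
$C\mu_i$, and then extend.

The $\sigma_l$-component of the final field vanishes where $\sigma_l=0$, so it is
bounded by $C\mu_i|\sigma_l|$. The field is tangent to the graph. Its restriction
to the graph, projected to $\R^{2n}$, is the required $\cV_s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{guide}]
Let $C_2$ be a large integer, depending only on the constant in Lemma
\ref{fields}. For each integer $\lambda\ge1$, define
$$\mu_0=1,\qquad\mu_{i+1}=2C_0(C_2\lambda\mu_i)^4+1,\qquad
\Theta(\lambda)=\mu_{d+1}.$$
Take $\lambda$, $\mu$ and $y$ from Lemma \ref{geod}, and put
$c(s)=y-s^2f/(4\lambda)$. Apply Lemma \ref{fields} to $P=(c,y)$, and write
$\cV_s(c(s),\xi)=(\cV^c,\cV^\xi)$. Set
$$\Lambda=C_2\lambda\mu_i,\qquad k=C_0\Lambda^4,\qquad W=s^{-1}\cV^\xi-y'.$$
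Then $2k<\mu_{i+1}\le\mu$. Properties (b) and (d) and the first bound in (a)
follow at once.

For the second bound in (a), put $\tilde W(s,z)=sW(s,y(s)+z)$. This function is
$C\mu_i$-Lipschitz in $z$, and $|\tilde W|\le C\mu_i(|z|+s^k)$. Being subanalytic,
it is jointly continuous for small $s>0$ \cite[Chapter 6, \S2]{vdD}, and it is
$C^1$ on a dense open subanalytic set. Every bounded convergent Puiseux series $h$
satisfies $|sh'|\le(k+1)(|h|+s^k)$ for small $s$. Apply this to a Puiseux curve
$z(s)$ whose graph lies in that open set, and to $\tilde W(s,z(s))$. The chain
rule gives
$$|s\,\partial_s\tilde W|\le Ck\mu_i(|z|+s^k)$$
along the curve, for small $s$. By curve selection, this holds on the whole open
set for small $s$. Hence $\tilde W$ is locally Lipschitz with these bounds, and
(a) follows.

It remains to prove (c). We have
$|\xi-c|^2-|y-c|^2=|z|^2+s^2f\cdot z/(2\lambda)$. By \eqref{press}, this is at
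least $|z|^2/2-O(s^{2\mu})$ on $Z$. Together with \eqref{near}, it follows that
every point $\pi$ of $Z$ nearest to $c$ is $y+O(s^\mu)$, and that
$$\Phi_2(c,\xi)=|z|^2+\frac{s^2f\cdot z}{2\lambda}+O(s^{2\mu}).$$
For one such $\pi$, half the derivative of $\Phi_2$ along $\cV_s$ equals
$$(\xi-c)\cdot\cV^\xi-(\xi-\pi)\cdot\cV^c
=\frac{s^2}{4\lambda}f\cdot\cV^\xi+z\cdot(\cV^\xi-\cV^c)+O(s^\mu).$$
Its modulus is at most $C\mu_i|\Phi_2|$. Here $\cV^\xi=s(y'+W)$,
$f\cdot y'=O(s^{2\mu-1})$, and
$$\Big|\cV^\xi-\cV^c-\frac{s(s^2f)'}{4\lambda}\Big|
\le C\mu_i|z|+O(s^{\mu_{i+1}}).$$
Therefore
$$s^3|f\cdot W+f'\cdot z|\le C\lambda\mu_i\big(|z|^2+s^2|f\cdot z|\big)+o(s^{2k}),$$
which is (c).
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s7}

In this section $\omega$ is a positive number, and
$L_+=-\Delta+2\omega-p\varphi^{p-1}$. Let $\psi$ be the positive minimizer in
\eqref{gstar} with $\|\psi\|_{L^2}=1$. It is radial, and it spans the kernel of the
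nonnegative operator $-\Delta+\omega-\gamma^*\varphi$. Since $p<1+4/N$, $L_+$ is
coercive on real radial functions orthogonal to $\varphi$ \cite{wei}. Hence
$$J(w)=\frac12(L_+w,w)-\gamma^*\int\psi^2w\,dx$$
has a minimizer $w_*$ among real radial $w$ with $2(\varphi,w)=-1$. For some
$\mu\in\R$,
\begin{equation}\label{wstar}
L_+w_*+2\mu\varphi=\gamma^*\psi^2,\qquad
J_*:=J(w_*)=\frac12\Big(\mu-\gamma^*\int\psi^2w_*\,dx\Big).
\end{equation}

\begin{lemma}\label{sign}
If $p\ge3$, then $J_*<0$.
\end{lemma}

\begin{proof}
Put $\varphi_1=\frac1{p-1}\varphi+\frac12x\cdot\nabla\varphi$ and
$\sigma=\frac1{p-1}-\frac N4>0$, and let
$$I_0=2\omega\|\varphi\|_{L^2}^2,\qquad I_1=\int\varphi^{p+1}dx\ge I_0,\qquad
I_2=\gamma^*\int\varphi\psi^2dx.$$
We have $L_+\varphi_1=-2\omega\varphi$, $L_+\varphi=-(p-1)\varphi^p$ and
$2\omega(\varphi,\varphi_1)=\sigma I_0$. The virial identity
$2\|\nabla\psi\|_{L^2}^2=-\gamma^*\int(x\cdot\nabla\varphi)\psi^2dx$ gives
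$\gamma^*\int\varphi_1\psi^2dx=\omega-\frac{p-2}{p-1}I_2$. For
$w=a\varphi_1+b\varphi$, the constraint reads $(\sigma a+b)I_0=-\omega$, and under
this constraint
$$J(w)=\frac{\sigma I_0}2a^2+\frac{p-2}{p-1}I_2a-\frac{p-1}2I_1b^2-I_2b.$$
Choose $a$ to minimize the first two terms, and determine $b$ from the constraint.
Bounding the last two terms by their maximum, we get
$$J_*\le\frac{I_2^2}{2(p-1)}\Big(\frac1{I_1}-\frac{(p-2)^2}{(p-1)\sigma I_0}\Big).$$
This is negative, since $(p-1)\sigma<1\le(p-2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $(\gamma,f,h)\to(\gamma^*,0,\varphi)$ along a sequence of positive waves, and
put $\xi=\|f\|_{L^2}$. The equation $(-\Delta+\omega)f=(f^{p-1}+\gamma h)f$ and
compactness give $f/\xi\to\psi$ in $H^1$. Choose $w=(1+o(1))w_*$ with $2(h,w)=-1$.
Then $a=(f,f,2\xi^2w)$ belongs to $T$, and
$$(L_Ra,a)=-2(p-1)\xi^{p+1}\Big(\int\psi^{p+1}dx+o(1)\Big)+8\xi^4(J_*+o(1)).$$
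This is negative for small $\xi$. For $p<3$ the first term dominates, and for
$p\ge3$ we use Lemma \ref{sign}. Proposition \ref{pA} completes the proof.
\end{proof}

The wave in Theorem \ref{thm2} is not positive. Once Lemma \ref{sign} is known, we
can treat it with a Lyapunov function of the kind used in \cite{CO,mae,oht}.

\begin{proof}[Proof of Theorem \ref{thm2}]
We work in the invariant subspace of radial functions with $u_1=u_2$. Put
$\phi=(0,0,\varphi)$, $\Psi=(\psi,\psi,0)$, $\vartheta=(1,1,2)$,
$r=\min(p+1,4)$, and
$$q(\xi)=(\xi\psi,\xi\psi,\varphi+\xi^2w_*),\qquad
\Omega=(\omega+\mu\xi^2)\vartheta,\qquad\mathcal R=E'(q)+\Omega q.$$
A prime on $q$, $\Omega$ or $\mathcal R$ denotes $d/d\xi$. We have
$Q_\vartheta(q)=Q_\vartheta(\phi)+\xi^4\|w_*\|_{L^2}^2$ and
$$\mathcal R_1=\mathcal R_2=-|\xi|^{p-1}\xi\psi^p+\xi^3(\mu-\gamma^*w_*)\psi.$$
The map $E''$ is locally H\"older continuous with exponent $\min(p-1,1)$. So
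\eqref{wstar} gives $\mathcal R_3=O(|\xi|^r)$ and $\mathcal R_3'=O(|\xi|^{r-1})$
in $H^{-1}$. Hence $\mathcal R=O(|\xi|^{r-1})$ and $\mathcal R'=O(|\xi|^{r-2})$ in
$X^*$. By \eqref{wstar} and Lemma \ref{sign}, there is $c_0>0$ such that
\begin{align}
(\mathcal R,q')&=-2|\xi|^{p-1}\xi\int\psi^{p+1}dx+4J_*\xi^3+o(|\xi|^{r-1})\notag\\
&=-(c_0+o(1))|\xi|^{r-2}\xi.\label{push}
\end{align}
Integrating, we get
\begin{equation}\label{drop}
E(q)-E(\phi)+Q_\Omega(q)-Q_\Omega(\phi)=-(c_0/r+o(1))|\xi|^r.
\end{equation}
Multiplying $q(\xi)$ by a suitable number $1+O(\xi^4)$, we obtain initial values
arbitrarily close to $\phi$ with $Q_\vartheta=Q_\vartheta(\phi)$ and $E<E(\phi)$.

Suppose that the wave is stable. Such a solution is radial, so it stays near
$e^{i\R\vartheta}\phi$ for all $t\ge0$. Write it as $e^{i\theta}v$ with
$\theta\in\R\vartheta$ and
$$v=q(\xi)+w,\qquad(w,\Psi)=(w,i\vartheta\phi)=0.$$
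Conservation of charge gives $(w,\vartheta q)=O(\|w\|^2+\xi^4)$. By \cite{wei} and
the definition of $\psi$, the form $E''(\phi)+\omega\vartheta$ is coercive, in our
subspace, on the orthogonal complement of $\Psi$, $\phi$ and $i\phi$. Expanding
$E+Q_\Omega$ at $q$ and using \eqref{drop}, we find
$$0>E(u)-E(\phi)\ge c\|w\|^2-C|\xi|^r.$$
Thus $\|w\|\le C|\xi|^{r/2}$, and $\xi(t)$ stays away from $0$, with a fixed sign.

Put $\cH=E''(q)+\Omega$ and $\varpi=\dot\theta-\Omega$. Then
$i\partial_tv=\mathcal R+\cH w-\cN(q,w)+\varpi v$. Pairing with $\vartheta\phi$
and $i\Psi$ gives $|\varpi|+|\dot\xi|\le C|\xi|^{r/2}$. Since
$\cH q'=\mathcal R'-\Omega'q$, the bounded function $\pi=(v,iq'(\xi))$ satisfies
$$\dot\pi=-(\mathcal R,q')-(w,\mathcal R'-\Omega'q)+(\cN(q,w),q')
-(\varpi v,q')+\dot\xi\,(w,iq'').$$
The second term is $O(|\xi|^{3r/2-2})$, the third is
$O(|\xi|^{r\min(p,2)/2})$, and the last two are $O(|\xi|^r)$. All four are
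$o(|\xi|^{r-1})$. By \eqref{push}, $\dot\pi$ has a fixed sign and stays away from
$0$ for all $t\ge0$. This contradicts the boundedness of $\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bor}F. Bornemann, {\em Homogenization in time of singularly perturbed
mechanical systems}, Lecture Notes in Math. 1687, Springer, 1998.

\bibitem{bur}J. M. Burgos, {\em A proof of the Palamodov's total instability
conjecture}, preprint, arXiv:2108.05829.

\bibitem{BMP}J. M. Burgos, E. Maderna and M. Paternain, {\em On the Lyapunov
instability in Newtonian dynamics}, arXiv:1906.11962.

\bibitem{BP}J. M. Burgos and M. Paternain, {\em On the Lagrange--Dirichlet converse
in dimension three}, preprint, arXiv:2208.01139.

\bibitem{caz}T. Cazenave, {\em Semilinear Schr\"odinger equations}, Courant Lecture
Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CCO1}M. Colin, T. Colin and M. Ohta, {\em Stability of solitary waves for
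a system of nonlinear Schr\"odinger equations with three wave interaction},
Ann. Inst. H. Poincar\'e, Anal. Non Lin\'eaire {\bf 26} (2009) 2211--2226.

\bibitem{CCO2}M. Colin, T. Colin and M. Ohta, {\em Instability of standing waves
for a system of nonlinear Schr\"odinger equations with three-wave interaction},
Funkcial. Ekvac. {\bf 52} (2009) 371--380.

\bibitem{CO}M. Colin and M. Ohta, {\em Bifurcation from semi-trivial standing waves
and ground states for a system of nonlinear Schr\"odinger equations},
arXiv:1102.1545.

\bibitem{CP}A. Comech and D. Pelinovsky, {\em Purely nonlinear instability of
standing waves with minimal energy}, Comm. Pure Appl. Math. {\bf 56} (2003)
1565--1607.

\bibitem{vdD}L. van den Dries, {\em Tame topology and o-minimal structures},
London Math. Soc. Lecture Note Series 248, Cambridge Univ. Press, 1998.

\bibitem{FGJS}J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal,
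{\em Solitary wave dynamics in an external potential}, Comm. Math. Phys.
{\bf 250} (2004) 613--642.

\bibitem{FH}N. Fukaya and M. Hayashi, {\em Instability theory of stationary
solutions for nonlinear Schr\"odinger equations}, preprint, arXiv:2610.39830.

\bibitem{GS}D. Yu. Grigoriev and M. F. Singer, {\em Solving ordinary differential
equations in terms of series with real exponents}, Trans. Amer. Math. Soc.
{\bf 327} (1991) 329--351.

\bibitem{GSS1}M. Grillakis, J. Shatah and W. Strauss, {\em Stability theory of
solitary waves in the presence of symmetry, I}, J. Funct. Anal. {\bf 74} (1987)
160--197.

\bibitem{GSS2}M. Grillakis, J. Shatah and W. Strauss, {\em Stability theory of
solitary waves in the presence of symmetry, II}, J. Funct. Anal. {\bf 94} (1990)
308--348.

\bibitem{KO}S. Kawahara and M. Ohta, {\em Instability of standing waves for a
system of nonlinear Schr\"odinger equations in a degenerate case},
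arXiv:1602.01201.

\bibitem{KF}V. V. Kozlov and S. D. Furta, {\em Asymptotic solutions of strongly
nonlinear systems of differential equations}, Springer, 2013.

\bibitem{LR}J.-M. Lion and J.-P. Rolin, {\em Th\'eor\`eme de pr\'eparation pour les
fonctions logarithmico-exponentielles}, Ann. Inst. Fourier {\bf 47} (1997)
859--884.

\bibitem{mae}M. Maeda, {\em Stability of bound states of Hamiltonian PDEs in the
degenerate cases}, J. Funct. Anal. {\bf 263} (2012) 511--528.

\bibitem{oht}M. Ohta, {\em Instability of bound states for abstract nonlinear
Schr\"odinger equations}, J. Funct. Anal. {\bf 261} (2011) 90--110.

\bibitem{pal}V. P. Palamodov, {\em On inversion of the Lagrange--Dirichlet theorem
and instability of conservative systems}, Russian Math. Surveys {\bf 75} (2020)
495--508.

\bibitem{par1}A. Parusi\'nski, {\em Lipschitz properties of semi-analytic sets},
Ann. Inst. Fourier {\bf 38} (1988) 189--213.

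\bibitem{par2}A. Parusi\'nski, {\em Lipschitz stratification of subanalytic sets},
Ann. Sci. \'Ecole Norm. Sup. {\bf 27} (1994) 661--696.

\bibitem{wei}M. I. Weinstein, {\em Modulational stability of ground states of
nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. {\bf 16} (1985) 472--491.

\bibitem{yuan}X. Yuan, {\em Zero-energy asymptotic motions and Arnold's instability
problem}, preprint, arXiv:2611.19880.

\end{thebibliography}
\end{document}
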